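\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1}\\}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{A transition-layer argument for the non-self-similar\\
blow-up of the critical thin film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.} We study the mass-critical thin film equation
$h_t+(h^nh_{xxx}+h^{n+2}h_x)_x=0$. Self-similar blowing-up droplets exist only for $n<3/2$, and the nature of the singularities for larger $n$ has remained unknown. We prove that for every $n\ge3/2$, any finite time blow-up is of type II and, along a sequence of times, has the shape of the steady droplet of critical mass. Such singularities do occur: for $n\le17/4$, every nonconstant datum whose energy does not exceed that of the flat film blows up in finite time. The exponent $17/4$ is the largest one for which the energy controls the lifespan. The proofs combine a transition-layer estimate with a lower bound on the film that a collapsing droplet leaves behind.}

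\noindent{\small\textbf{AMS Subject Classifications:} Primary 35B44, 35K65; secondary 35K25, 76A20}

\noindent{\small\textbf{Keywords:} Thin film equation, Critical mass, Type II blow-up, Lifespan, Transition layer, Entropy estimate}

\section{Introduction}

\subsection{Setting of the problem}

Let $n>0$ and $\T=\R/L\mathbb Z$. We consider nonnegative solutions of
\begin{equation}\label{eq}
h_t+\left(h^nP_x\right)_x=0\quad\mbox{on }\T,\qquad P=h_{xx}+\tfrac13h^3,
\end{equation}
with initial data $h_0\in H^1(\T)$, $h_0\ge0$. The mass $M=\int h_0>0$ is conserved, and $\bar h=M/L$ is the flat film of the same mass. The energy and its rate of dissipation are
$$E(h)=\int_\T\frac12h_x^2-\frac1{12}h^4,\qquad D(h)=\int_{\{h>0\}}h^nP_x^2,$$
with $D(h)=+\infty$ if $h\notin H^3_{loc}(\{h>0\})$. We write $\|\cdot\|$ for the supremum norm in $x$.

The scaling $h\mapsto\kappa h(\kappa x,\kappa^{n+4}t)$ preserves both the equation and the mass. A blow-up at time $T$ is of \emph{type I} if it respects this scaling, that is if $(T-t)\|h(t)\|^{n+4}$ stays bounded. Otherwise it is of \emph{type II}.

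The \emph{critical droplet} $Q$ is the solution of
$$Q''+\tfrac13Q^3=\tfrac1{12},\qquad Q(0)=1,\quad Q'(0)=0,$$
between its first zeros $\pm a$, extended by zero. It has zero contact angle, zero energy, and mass $M_c=2\pi\sqrt{2/3}$.

Unless stated otherwise, the positive constants $c,C$ depend only on $n$, $L$, and upper bounds for $M$ and $E(h_0)$.

\subsection{Motivation of the problem}

The equations $h_t+(h^nh_{xxx}+h^mh_x)_x=0$ describe viscous films with a long-wave instability. The value $n=1$ corresponds to a Hele-Shaw cell, $n=2$ to Navier slip, and $n=3$ to the no-slip condition. Bertozzi and Pugh \cite{BP1} identified $m=n+2$, which is (\ref{eq}), as the borderline between saturation and blow-up. On this borderline, solutions of mass less than $M_c$ stay bounded \cite{WBB}.

Above $M_c$, Slep\v cev and Pugh \cite{SP} found that compactly supported self-similar blowing-up solutions with zero contact angle exist if $0<n<3/2$, and do not exist if $n\ge3/2$. This leaves two questions for $n\ge3/2$, a range which contains both slip and no-slip films. First, can a solution still blow up at the self-similar rate in some other way, and if not, what does a singularity look like? Second, are there finite time singularities at all? The latter is known for $n<2$ \cite{CPT}, where its extension to $n<3$ is mentioned as a goal.

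\subsection{Main results}

Maximal solutions on $[0,T)$ are defined in Section 2. They are the usual nonnegative weak solutions obtained by regularization. Our first result answers the first question, for all masses and all energies.

\begin{theo}\label{th:rate}\textbf{(Rate and profile of the blow-up, case $n\ge3/2$)}\\
Let $n\ge3/2$ and let $h$ be a maximal solution with $T<\infty$. Then the blow-up is of type II. More precisely,
\begin{equation}\label{typeII}
\limsup_{t\to T}\ \frac{(T-t)\,\|h(t)\|^{n+4}}{|\log(T-t)|^{\,n-3/2}}=+\infty .
\end{equation}
Moreover there are $t_j\to T$ and $x_j\in\T$ such that, with $H_j=\|h(t_j)\|$,
$$H_j^{-1}h\left(x_j+y/H_j,\,t_j\right)\longrightarrow Q(y)\quad\mbox{uniformly on }[-a,a].$$
\end{theo}

Thus the exponent $3/2$ of \cite{SP} is a threshold for the whole dynamics. The next result shows that these singularities exist.

\begin{theo}\label{th:crit}\textbf{(Energetic criterion for blow-up)}\\
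Let $n>0$, $h_0\not\equiv\bar h$ and $E(h_0)\le E(\bar h)$. Then every maximal solution satisfies $\|h(t)\|\to\infty$ as $t\to T$. If $n\le17/4$, then $T<\infty$, and there is a constant $e_*>0$ such that
\begin{equation}\label{life}
T\le C|E(h_0)|^{-(n+4)/3}\qquad\mbox{whenever}\quad E(h_0)\le-e_*.
\end{equation}
\end{theo}

\begin{rem}\label{rem:data}
For every $M>M_c$, the data
\begin{equation}\label{data}
h_0(x)=\frac M{M_c}\,\kappa\,Q(\kappa x),\qquad\kappa\mbox{ large},
\end{equation}
have energy comparable to $-(M-M_c)\kappa^3$. They satisfy the criterion, and so do smooth positive data close to them in $H^1$. If $M>2\pi$, arbitrarily small perturbations $\bar h+\eta\cos(2\pi x/L)$ satisfy it too. For $3/2\le n\le17/4$, all these data blow up as in Theorem \ref{th:rate}.
\end{rem}

The exponent $17/4$ is explained by the behaviour near the critical mass.

\begin{theo}\label{th:life}\textbf{(Lifespan near the critical mass)}\\
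Let $M=M_c+\eps$ with $0<\eps\le1$. If $e_*$ is large enough, independently of $\eps$, and $E(h_0)\le-e_*$, then every maximal solution satisfies
\begin{align}
T&\ge c\,\eps^{3/2-n}\,\|h_0\|^{-(n+4)}&&\mbox{if }\ n>3/2,\label{low}\\
T&\le C\,\eps^{(17-4n)/6}\,|E(h_0)|^{-(n+4)/3}&&\mbox{if }\ 5/2<n\le17/4.\label{up}
\end{align}
\end{theo}

\begin{rem}\label{rem:sharp}
For the data (\ref{data}) and $5/2<n\le17/4$, the two bounds match: $T$ is comparable to $\eps^{3/2-n}\kappa^{-(n+4)}$. With $\eps=e\kappa^{-3}$, the bound (\ref{low}) reads
$T\ge c\,e^{3/2-n}\kappa^{2n-17/2}$. Hence for $n>17/4$ there are data of bounded mass with $E(h_0)\to-\infty$ and $T\to\infty$, and no bound like (\ref{life}) can hold.
\end{rem}

We do not determine the exact blow-up rate, and for $n>17/4$ we do not decide whether $T$ is finite in Theorem \ref{th:crit}. A formal computation with the Landau--Levich film \cite{LL}, which is not used below, suggests the following.

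\medskip
\noindent\textbf{Conjecture (Blow-up in infinite time, case of large $n$)}\\
{\it If $n$ is large enough, every maximal solution of (\ref{eq}) has $T=\infty$.}
\medskip

Our proof of finite time blow-up follows the scheme of El Soufi, Jazar and Monneau \cite{EJM} for a non-local heat equation with conserved mean. They obtain a superlinear differential inequality from a variational fact: a one-sided bound, together with integral constraints, forces a transition layer, whose cost is estimated as in Modica \cite{Mo}. Here the one-sided bound is $h\ge0$ and the constraint is the mass. The layer is the thin neck at the foot of a droplet, across which the stress has to drop.

\begin{theo}\label{th:opt}\textbf{(Optimization under a mass constraint)}\\
Let $0<n\le17/4$. There are $c>0$ and $H_*>0$, depending only on $n$, $L$ and $M$, such that
$$D(u)\ge c\,|E(u)|^{(n+7)/3}$$
for all $u\in H^1(\T)$ with $u\ge0$, $\int u\le M$, $E(u)<0$ and $\|u\|\ge H_*$.
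\end{theo}

This inequality implies (\ref{life}). By Remark \ref{rem:sharp}, it is therefore false for $n>17/4$ and $M>M_c$.

\subsection{Brief review of the literature}

Bertozzi and Pugh \cite{BP2} proved blow-up on the line for $n=1$, $m\ge3$ and negative energy, by a second moment argument due to Bernoff. Chugunova, Pugh and Taranets \cite{CPT} extended it to a range of exponents which meets the critical line for $1\le n<2$. See also \cite{CT} for mass concentration.

Self-similar blow-up in the critical case is studied in \cite{WBB,SP,EGK,Sl}, always for $n<3/2$. We know of no earlier theorem on the blow-up rate or profile of general solutions for $n\ge3/2$.

For recent work on the supercritical case $m>n+2$, which we do not treat, see \cite{Bi}. The abstract of \cite{X} announces the blow-up part of the conjecture of \cite{BP1} for power laws; we have not seen the text of that article.

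We use two results without proof: Sz.-Nagy's inequality \cite{Na}, and a comparison of energy levels due to Laugesen and Pugh \cite{LP}. The entropy $\int h^{3/2-n}$ comes from \cite{BBDK}, and localized entropy estimates go back to Bernis \cite{Be}. Winkler \cite{W} used a superlinear bound of the dissipation by the energy to prove blow-up for the radial Keller--Segel system.

\subsection{Organization of the article}

Section 2 defines the solutions and gives their basic estimates. Section 3 proves Theorems \ref{th:rate} and \ref{th:crit}, using Theorem \ref{th:opt}, which is proved in Section 4. Section 5 contains the proof of Theorem \ref{th:life}. The appendix gives the local entropy inequality.

\section{Local existence result}

Following \cite{BF,BP1}, for $\delta>0$ we consider
\begin{equation}\label{reg}
h_t+(f_\delta(h)P_x)_x=0,\qquad \frac1{f_\delta(s)}=\frac1{s^n}+\frac\delta{s^4}.
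\end{equation}
Smooth positive data give a smooth positive solution, which conserves the mass and satisfies
\begin{equation}\label{enreg}
E(h(t))+\int_0^t\!\!\int f_\delta(h)P_x^2=E(h(0)).
\end{equation}
This solution can be continued as long as it is bounded. Indeed, it is then bounded in $H^1$ by (\ref{enreg}). If $G_0''=1/f_\delta$ and $G_0(1)=G_0'(1)=0$, then $\frac d{dt}\int G_0(h)\le\int h^2h_x^2$, so $\int h^{-2}$ is bounded. Hence $h$ stays away from zero, and parabolic regularity applies as in \cite{BF}.

A \emph{solution} of (\ref{eq}) on $[0,T)$ is a function $h$ which, on every $[0,T']$ with $T'<T$, is the uniform limit of solutions $h_j$ of (\ref{reg}) with $\delta_j\to0$ and $h_j(0)\to h_0$ in $H^1$. It is \emph{maximal} if $T=\infty$ or $h$ is unbounded. Such limits are weak solutions in the sense of \cite{BF}, and they include the smooth positive solutions. Uniqueness is not needed below.

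We will use the following lower semicontinuity. If $u_j\to u$ uniformly and $u_j$ is bounded in $H^1$, then
\begin{equation}\label{lsc}
E(u)\le\liminf E(u_j),\qquad D(u)\le\liminf D(u_j).
\end{equation}
Indeed, a bound on $D(u_j)$ bounds $u_j$ in $H^3$ on compact subsets of $\{u>0\}$, where the weights converge uniformly. The same holds with $f_{\delta_j}(u_j)$ in place of $u_j^n$.

Set $K_*=2+(4+M)/L$.

\begin{pro}\label{pro:loc}\textbf{(Existence and time scale)}\\
For every $h_0$ there is a maximal solution. Every maximal solution conserves the mass and satisfies
\begin{equation}\label{en}
E(h(t))+\int_0^tD(h(s))\,ds\le E(h_0)\qquad\mbox{for all }t<T.
\end{equation}
There is $c_1>0$ such that, if $K\ge K_*$ and $\|h(t)\|\le K$, then
\begin{equation}\label{basic}
\int h_x^2(t)+\int_0^tD(h(s))\,ds\le CK^3,\qquad T-t>c_1K^{-(n+4)},
\end{equation}
\begin{equation}\label{osc}
\|h(t')-h(t)\|\le K/2\qquad\mbox{for }\ 0\le t'-t\le c_1K^{-(n+4)}.
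\end{equation}
In particular, if $T<\infty$ then $\|h(t)\|\to\infty$ as $t\to T$.
\end{pro}

\pf{Proposition \ref{pro:loc}}
Inequality (\ref{en}) follows from (\ref{enreg}), (\ref{lsc}) and Fatou's lemma. It gives the first part of (\ref{basic}), because $\int h^4\le MK^3$.

Suppose that $h_j\le3K$ on $[t,t+\tau]$, with $\tau\le K^{-(n+4)}$. By (\ref{enreg}), $\int h_{j,x}^2\le CK^3$ there, and the square of the space-time $L^2$ norm of the flux is at most $CK^{n+3}$. Mollifying in $x$ at scale $\ell=(K^n\tau)^{1/4}$ and using the equation, we get
$$\|h_j(t+\tau)-h_j(t)\|\le CK^{3/2}\ell^{1/2}+C\ell^{-3/2}\tau^{1/2}K^{(n+3)/2}\le CK\,(K^{n+4}\tau)^{1/8}.$$
By continuity, if $\|h_j(t)\|\le2K$, then $h_j$ exists and moves by at most $K/2$ during a time $2c_1K^{-(n+4)}$, for a suitable $c_1$. This gives (\ref{osc}) and the second part of (\ref{basic}).

The same estimate makes $h_j$ equicontinuous on such time intervals. Extracting subsequences on successive intervals, and then a diagonal subsequence, we obtain a solution. Either the lengths of the intervals add up to $+\infty$, or this solution is unbounded.
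\qed

\section{Blow-up: proofs of Theorems \ref{th:rate} and \ref{th:crit}}

Let $u\ge0$ belong to $H^1$, with $D(u)<\infty$. On $\{u>0\}$ the function $u$ is of class $C^2$, and we define the \emph{stress} $\Sigma$ and its truncations by
$$\Sigma=uP-\tfrac12u'^2-\tfrac1{12}u^4,\qquad\Sigma_\lambda=\Sigma-\lambda P .$$
They satisfy
\begin{equation}\label{dS}
\Sigma'=uP',\qquad\Sigma_\lambda'=(u-\lambda)P'.
\end{equation}
We write $E_I$ for the energy integral restricted to a set $I$.

\begin{lem}\label{lem:level}\textbf{(Stress on a superlevel set)}\\
Let $\int u\le M$, $\lambda>0$ and $\min u\le\lambda<\|u\|$. For every component $I$ of $\{u>\lambda\}$,
\begin{equation}\label{poh}
\int_I\Sigma_\lambda=-3E_I-\frac\lambda3\int_Iu^3 .
\end{equation}
Moreover
\begin{equation}\label{poh2}
\int_{\{u>\lambda\}}\Sigma_\lambda\ge-3E(u)-\lambda M\|u\|^2,\qquad
\sup_{\{u>\lambda\}}\Sigma_\lambda\le\Big(D(u)\int_{\{u>\lambda\}}u^{2-n}\Big)^{1/2}.
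\end{equation}
\end{lem}

\pf{Lemma \ref{lem:level}}
Since $u=\lambda$ at both ends of $I$, we have $\int_I(u-\lambda)u''=-\int_Iu'^2$, which gives (\ref{poh}). Summing over the components and using $E_{\{u\le\lambda\}}\ge-\lambda^3M/12$, we get the first inequality. At the ends of $I$ we have $\Sigma_\lambda\le0$. The second inequality then follows from (\ref{dS}) and the Cauchy--Schwarz inequality.
\qed

\begin{lem}\label{lem:steady}\textbf{(Steady states lie above the flat film)}\\
If $u\ge0$ is nonconstant, $\int u=M$ and $D(u)=0$, then $E(u)>E(\bar h)$.
\end{lem}

\pf{Lemma \ref{lem:steady}}
By \cite[Theorem 6]{LP}, when $m\ge n+1$, a nonconstant positive periodic steady state of $h_t+(h^nh_{xxx}+h^mh_x)_x=0$ has larger energy than the constant with the same mean. This settles the case $u>0$. If $\min u=0$, letting $\lambda\to0$ in (\ref{poh2}) gives $E(u)\ge0>E(\bar h)$.
\qed

\pf{Theorem \ref{th:crit}}
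Set $y(t)=-E(h_0)+\int_0^tD(h(s))\,ds$. By (\ref{en}),
\begin{equation}\label{y}
0<-E(\bar h)\le y(t)\le-E(h(t))\le\tfrac1{12}M\|h(t)\|^3 .
\end{equation}
If $T<\infty$, we already know that $\|h(t)\|\to\infty$. Assume that $T=\infty$.

\textbf{Step 1: $y(t_0)>-E(\bar h)$ for some $t_0$.} Otherwise $E(h_0)=E(\bar h)$ and $D(h(t))=0$ for almost every $t$. Letting $t\to0$ in (\ref{lsc}) gives $D(h_0)=0$, which contradicts Lemma \ref{lem:steady}.

\textbf{Step 2: $\|h(t)\|\to\infty$.} Fix $K\ge K_*$ and let $S=\{t\ge t_0:\|h(t)\|\le2K\}$. Then $D(h(t))$ is bounded below by a positive number on $S$. Otherwise (\ref{basic}) and (\ref{lsc}) would give a function $u$ of mass $M$ with $D(u)=0$ and $E(u)<E(\bar h)$, which Lemma \ref{lem:steady} excludes. Since $y$ is nondecreasing and is bounded on $S$, the set $S$ has finite measure. By (\ref{osc}), each $t\ge t_0$ with $\|h(t)\|\le K$ starts an interval of fixed length contained in $S$. Hence these times form a bounded set.

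\textbf{Step 3: the case $n\le17/4$.} For almost every large $t$, Theorem \ref{th:opt} and (\ref{y}) give
$$y'\ge c\,y^{(n+7)/3}.$$
This is incompatible with $T=\infty$.

Finally, if $E(h_0)\le-MH_*^3/12$, then $\|h(t)\|\ge H_*$ for all $t<T$ by (\ref{y}). The differential inequality then holds from $t=0$, and integrating it gives (\ref{life}).
\qed

The next lemma is where the exponent $3/2$ enters. It says that the ground once covered by a peak remains covered by a film, whose thickness is comparable to the height of the peak if the subsequent evolution is of type I.

\begin{lem}\label{lem:film}\textbf{(The film left behind a peak, case $n\ge3/2$)}\\
Let $0\le t_1\le t_2<T$ and $H=\|h(t_1)\|\ge K_*$. Set
$$K(t)=\max(H,\|h(t)\|),\qquad B=1+H^{n-1/2}\int_{t_1}^{t_2}K(t)^{9/2}\,dt .$$
There is a constant $c_0\in(0,1]$ such that
$$\big|\{x:\ h(x,t_2)\ge\gamma H\}\big|\ge c_0/H,$$
where $\gamma=cB^{-1/(n-3/2)}\le1$ if $n>3/2$, and $\gamma=e^{-CB}$ if $n=3/2$.
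\end{lem}

\pf{Lemma \ref{lem:film}}
Let $x_1$ be a maximum point of $h(t_1)$. By (\ref{basic}), we have $h(x,t_1)\ge H/2$ for $|x-x_1|\le2r$, where $r=c_0/H$ and $c_0$ is small. Let $0\le\zeta\le1$ be a cut-off function supported in this interval, equal to $1$ for $|x-x_1|\le r$, with $|\zeta'|\le C/r$ and $|\zeta''|\le C/r^2$. Define
$$\Gamma(z)=\int_z^1\sigma^{1/2-n}\,d\sigma,\qquad
G_j(s)=\frac{H^{3/2-n}}{n-1/2}\,\Gamma\Big(\frac sH\Big)+\frac4{35}\,\delta_j\,s^{-5/2}.$$
The function $\Gamma$ is decreasing, $\Gamma(z)+z\ge1$, and $\Gamma(0^+)=+\infty$ because $n\ge3/2$.

For large $j$, Lemma \ref{lem:ent} of the appendix gives
$$\int\zeta^4G_j(h_j(t_2))\le\int\zeta^4G_j(h_j(t_1))+C\int_{t_1}^{t_2}K(t)^{9/2}\,dt .$$
On the right, the term containing $\delta_j$ tends to zero. On the left it is positive, and we drop it. We multiply by $(n-\frac12)H^{n-3/2}$, add $\int\zeta^4h_j(t_2)/H\le C/H$, and apply Fatou's lemma:
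$$\int_{|x-x_1|\le r}\Big[\Gamma\Big(\frac{h(t_2)}H\Big)+\frac{h(t_2)}H\Big]\le\frac{CB}H .$$
By Chebyshev's inequality, $\Gamma(h(t_2)/H)\le C'B$ on at least half of this interval. Inverting $\Gamma$ gives the result.
\qed

\pf{Theorem \ref{th:rate}}
In this proof the constants may depend on the solution.

\textbf{Step 1: proof of (\ref{typeII}).} Suppose that, for $t\in[t_0,T)$ with $T-t_0<1/2$,
$$\|h(t)\|^{n+4}\le C\,(T-t)^{-1}|\log(T-t)|^{n-3/2}.$$
Fix a large $H_1\ge\|h(t_0)\|$, and let $t_2$ be close to $T$. For each $H\in[H_1,\|h(t_2)\|]$, choose $t_1\in[t_0,t_2]$ with $\|h(t_1)\|=H$.

The assumed bound is increasing in $t$, so it also holds for $K(t)$ when $t\ge t_1$. Since $\frac92<n+4$, we can integrate it to get
$$B\le C|\log(T-t_1)|^{n-3/2}\le C(\log H)^{n-3/2},$$
where the last inequality comes from $T-t_1>c_1H^{-(n+4)}$. Lemma \ref{lem:film} then gives
$$\big|\{h(t_2)\ge cH/\log H\}\big|\ge c_0/H .$$
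Computing the mass by levels, we find
$$M=\int_0^\infty|\{h(t_2)\ge\lambda\}|\,d\lambda\ \ge\ c\int_{H_1}^{\|h(t_2)\|}\frac{dH}{H\log H}.$$
The right-hand side tends to infinity as $t_2\to T$, a contradiction.

\textbf{Step 2: there are $t_j\to T$ with $D(h(t_j))=o(\|h(t_j)\|^{n+7})$.} Otherwise $D(h(t))\ge c\|h(t)\|^{n+7}$ near $T$. By (\ref{basic}), the function $Y(t)=\int_0^tD(h(s))\,ds$ satisfies $Y\le C\|h\|^3$ near $T$. Hence $Y'\ge cY^{(n+7)/3}$, and since $Y$ is finite on $[0,T)$,
$$Y(t)\le C(T-t)^{-3/(n+4)}.$$
Let $H=\|h(t)\|$ and $t'=t+\frac12c_1H^{-(n+4)}$. By (\ref{osc}), $\|h\|\ge H/2$ on $[t,t']$, so $Y(t')\ge cH^3$. By (\ref{basic}), $T-t'\ge(T-t)/2$. Therefore $H^3\le C(T-t)^{-3/(n+4)}$, which contradicts Step 1.

\textbf{Step 3: the limit is a steady state with stress $s\le0$.} Let $x_j$ be a maximum point of $h(t_j)$, and let $u_j(y)=H_j^{-1}h(x_j+y/H_j,t_j)$ on the circle of length $LH_j$. Then
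$$u_j\le u_j(0)=1,\quad\int u_j=M,\quad\int u_j'^2\le C,\quad\limsup E(u_j)\le0,\quad D(u_j)\to0 .$$
A subsequence converges locally uniformly to an integrable function $u$. The convergence holds in $C^2_{loc}(U)$, where $U$ is the component of $\{u>0\}$ containing $0$. On $U$, the limit has $P\equiv p$ and $\Sigma\equiv s$ for two constants $p,s$. If $s>0$, then $up\ge s$ on $U$. This forces $U=\R$ and contradicts the integrability of $u$.

\textbf{Step 4: $s=0$.} Fix $\lambda\in(0,1/2)$ and apply (\ref{poh2}) to $u_j$. The set $\{u_j>\lambda\}$ has measure at most $M/\lambda$, and the positive part of $\Sigma_\lambda$ tends to zero uniformly on it. Hence the integral of the negative part of $\Sigma_\lambda$ is at most $\lambda M+o(1)$. On a fixed compact interval $V\subset U$ where $u>1/2$, we obtain
$$|V|\,(\lambda p-s)\le\lambda M .$$
Letting $\lambda\to0$ gives $s\ge0$, so $s=0$. Evaluating $\Sigma$ at $y=0$ gives $p=1/12$. Hence $U=(-a,a)$ and $u=Q$ on $[-a,a]$.
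\qed

\section{Optimization by a transition-layer technique: proof of Theorem \ref{th:opt}}

In this section $u\ge0$ belongs to $H^1(\T)$, with $\int u\le M$ and $D(u)<\infty$. The first lemma shows that a point of large stress forces a costly layer. The second shows that, without such a point, a peak cannot carry much negative energy.

\begin{lem}\label{lem:layer}\textbf{(Cost of a layer)}\\
Let $\nu>5/2$ and $\nu\ge n$. There are $c,H_*>0$, depending only on $\nu,n,L,M$, with the following property. If $\|u\|\ge H_*$, and if at some point $x_0\in\{u>0\}$
$$P(x_0)=K^3,\qquad\Sigma(x_0)>\sigma K,\qquad\mbox{with }K,\sigma>0,$$
then
$$D(u)\ge c\,\sigma^{\nu-1/2}K^{17/2+n-3\nu}.$$
\end{lem}

\pf{Lemma \ref{lem:layer}}
\textbf{Step 1: a stopping interval.} Let $I=[x_0,x_1)$ be the largest such subinterval of $[x_0,x_0+L)$ on which $u>0$, $\Sigma>0$ and $\int_{x_0}^x|\Sigma'|/\Sigma<\log2$. On $I$ we have $uP\ge\Sigma>0$. By (\ref{dS}), $|P'|/P\le|\Sigma'|/\Sigma$. Hence, on $I$,
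$$\Sigma\ge\frac{\sigma K}2,\qquad\frac{K^3}2\le P\le2K^3,\qquad u\ge\frac\Sigma P\ge\rho:=\frac\sigma{4K^2}.$$
Since $\frac12u'^2+\frac1{12}u^4\le uP\le2K^3u$, we also have $u\le3K$ and $|u'|\le4K^2$ on $I$.

\textbf{Step 2: the thin part of $I$ is short.} Where $u<K$ in $I$, we have $u''=P-u^3/3\ge K^3/6$. On each component of $\{x\in I:u<K\}$, the set $\{u<z\}$ therefore has length at most $2(12z/K^3)^{1/2}$.

Consider the components that meet $\{u<K/2\}$. Between two consecutive ones, $u$ rises from $K/2$ to $K$. This takes a length at least $1/(8K)$, hence a mass at least $1/16$. So there are at most $16M+1$ such components. Since also $|\{u\ge K/2\}|\le2M/K$, we get
\begin{equation}\label{thin}
|\{x\in I:\ u<z\}|\le Cz^{1/2}K^{-3/2}\qquad\mbox{for all }z>0 .
\end{equation}
In particular $|I|\le C/K$. If $I$ were a full period, we would have $\|u\|\le3K\le3C/L$. We exclude this by the choice of $H_*$. As $u$ and $\Sigma$ stay away from zero on $I$, it follows that $\int_I|\Sigma'|/\Sigma=\log2$. Thus
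$$\int_I|\Sigma'|\ge\sigma K/3 .$$

\textbf{Step 3: conclusion.} By (\ref{thin}) and $\rho\le u\le3K$,
$$\int_Iu^{2-n}\le CK^{\nu-n}\int_\rho^\infty z^{1-\nu}\,z^{1/2}K^{-3/2}\,dz\le C\sigma^{5/2-\nu}K^{3\nu-n-13/2}.$$
We now use the multiplicative form of Modica's inequality:
$$\Big(\int_I|\Sigma'|\Big)^2\le\int_Iu^{n-2}\Sigma'^2\int_Iu^{2-n}\le D(u)\int_Iu^{2-n}.$$
The last three displays give the result.
\qed

\begin{lem}\label{lem:peak}\textbf{(A peak with small stress is a droplet)}\\
Let $\sigma>0$, and let $x_0$ be a local maximum of $u$ of height $H$, with $H^3\ge100\sigma$. Assume that
\begin{equation}\label{small}
\Sigma\le\sigma P^{1/3}\qquad\mbox{at every point of $\{u>0\}$ where }P\ge H^3/12 .
\end{equation}
Set $\lambda=30\sigma/H^2$. Then the component $I$ of $\{u>\lambda\}$ containing $x_0$ is an interval in which $x_0$ is the only critical point of $u$, and
\begin{equation}\label{drop}
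E_I\ge-60\sigma,\qquad\int_Iu\int_Iu'^2\ge\tfrac65H^3 .
\end{equation}
\end{lem}

\pf{Lemma \ref{lem:peak}}
Let $\mu=\sigma/H^2\le H/100$, so that $\lambda=30\mu\le0.3H$. On $\{u>\mu\}$ define
$$R=\frac{\frac12u'^2+\frac1{12}u^4+\sigma H}{u-\mu}.$$
A direct computation gives
$$R'=\frac{u'\,(P-R)}{u-\mu},\qquad(u-\mu)(P-R)=\Sigma-\mu P-\sigma H .$$
For $P\ge0$ we have $\sigma P^{1/3}\le\sigma H+\mu P$. So (\ref{small}) gives $P\le R$ wherever $P\ge H^3/12$. Consequently
\begin{equation}\label{PR}
P\le R\qquad\mbox{wherever}\quad R\ge H^3/12 .
\end{equation}

The number $R_0=R(x_0)$ lies in $(H^3/12,H^3/10]$. Hence $u''(x_0)\le R_0-H^3/3<0$. Move to the right of $x_0$, as long as $u'<0$ and $u>\lambda$. By (\ref{PR}), $R$ is nondecreasing there, so
$$\tfrac12u'^2\ge W(u),\qquad W(z):=(z-\mu)R_0-\tfrac1{12}z^4-\sigma H .$$
We have $W(H)=0$. Since $\lambda^4\le\sigma H$, we also have $W(\lambda)\ge(\frac{29}{12}-\frac1{12}-1)\sigma H>0$. The second divided difference of $z^4$ at $\lambda,z,H$ is at least $H^2$. Therefore
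$$W(z)\ge\tfrac1{12}H^2(z-\lambda)(H-z)\qquad\mbox{on }[\lambda,H].$$
Thus $u'$ does not vanish before $u$ reaches $\lambda$, and this happens within a distance $\pi\sqrt6/H\le8/H$. The same argument applies to the left of $x_0$. So $x_0$ is the only critical point in $I$, $|I|\le16/H$, and $P\le R$ on $I$.

It follows that, on $I$,
$$\Sigma_\lambda\le(u-\mu)R-\tfrac12u'^2-\tfrac1{12}u^4=\sigma H .$$
By (\ref{poh}), $-3E_I\le(\sigma H+\frac13\lambda H^3)|I|\le176\sigma$. Finally,
$$\tfrac43\big(H^{3/2}-\lambda^{3/2}\big)=\int_Iu^{1/2}|u'|\le\Big(\int_Iu\int_Iu'^2\Big)^{1/2},$$
which gives the second part of (\ref{drop}) because $\lambda\le0.3H$.
\qed

\pf{Theorem \ref{th:opt}}
We may assume that $D(u)<\infty$. Let $\sigma=|E(u)|/(31M)$. We claim that $P>0$ and $\Sigma>\sigma P^{1/3}$ at some point of $\{u>0\}$.

Suppose not. Then Lemma \ref{lem:peak} applies at a maximum point of each component of $\{u^3>100\sigma\}$. The resulting intervals $I$ cover this set, since their levels satisfy $\lambda^3<100\sigma$. They are disjoint, because two components of superlevel sets are either disjoint or nested, and each $I$ contains only one critical point.

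If $E_I<0$, then $\int_Iu'^2\le\frac16H^3\int_Iu$, and (\ref{drop}) gives $\int_Iu\ge2$. So in all cases $E_I\ge-30\sigma\int_Iu$. Outside these intervals, $u^4/12\le30\sigma u$. Adding up, we find $|E(u)|\le30M\sigma$, which contradicts the choice of $\sigma$. The claim is proved.

We apply Lemma \ref{lem:layer} at this point, with $\nu=(n+17/2)/3$. We have $\nu>5/2$, and the condition $\nu\ge n$ is exactly $n\le17/4$. The power of $K$ vanishes, and $\nu-\frac12=\frac{n+7}3$.
\qed

\section{Lifespan near the critical mass and proof of Theorem \ref{th:life}}

In this section $M=M_c+\eps\le M_c+1<7$. We use Sz.-Nagy's inequality \cite{Na}: for nonnegative $v\in H^1(\R)\cap L^1(\R)$,
$$\int v^4\le\frac9{4\pi^2}\Big(\int v\Big)^2\int v'^2=\frac6{M_c^2}\Big(\int v\Big)^2\int v'^2 .$$

\begin{lem}\label{lem:nagy}\textbf{(Energy above a level)}\\
Let $u\ge0$ have mass $M$, and let $\lambda\ge0$. Let $J$ be an interval, possibly a full period, at both ends of which $u\le\lambda$. Set $v=(u-\lambda)_+$ and $m=\int_Jv$. Then
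$$E_J(u)\ge\frac12\Big(1-\frac{m^2}{M_c^2}\Big)\int_Jv'^2-\frac13\lambda M\|u\|^2,\qquad
m\int_Jv'^2\ge\big(\max_Jv\big)^3 .$$
\end{lem}

\pf{Lemma \ref{lem:nagy}}
We have $u'^2\ge v'^2$ and $u^4-v^4\le4\lambda u^3$. The first inequality follows from Sz.-Nagy's inequality for $v$, extended by zero outside $J$. The second follows from $\frac43(\max_Jv)^{3/2}\le\int_Jv^{1/2}|v'|$ and the Cauchy--Schwarz inequality.
\qed

\begin{lem}\label{lem:near}\textbf{(Dissipation near the critical mass, case $5/2<n\le17/4$)}\\
If $u\ge0$ has mass $M$, $E(u)<0$, and $H=\|u\|$ is large enough independently of $\eps$, then
$$|E(u)|\le C\eps H^3,\qquad D(u)\ge c\,|E(u)|^{n-1/2}H^{17/2-2n}.$$
\end{lem}

\pf{Lemma \ref{lem:near}}
Since $E(u)<0$, we have $\int u'^2\le MH^3/6$. Apply Lemma \ref{lem:nagy} on a full period, with $\lambda=\min u\le H/2$ and $m=M-L\lambda$. It gives $\int u'^2\ge cH^3$. Also $1-m^2/M_c^2\ge(L\lambda-3\eps)/M_c$. Hence, for $H$ large,
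$$E(u)\ge c\lambda H^3-C\eps H^3-C\lambda H^2\ge-C\eps H^3 .$$

For the second inequality, assume $D(u)<\infty$ and set $\sigma=|E(u)|/200$. Then $100\sigma\le H^3$. Suppose that (\ref{small}) holds, and let $I$ and $\lambda$ be given by Lemma \ref{lem:peak} at a global maximum. By (\ref{drop}), $\int_Iu\ge36/(5M)\ge1$. The complement $J$ of $I$ thus carries a mass at most $M_c$, and Lemma \ref{lem:nagy} gives $E_J\ge-10M\sigma$. Then $|E(u)|\le(60+10M)\sigma<200\sigma$, a contradiction.

So there is a point where $P\ge H^3/12$ and $\Sigma>\sigma P^{1/3}$. We conclude by Lemma \ref{lem:layer} with $\nu=n$, since $17/2-2n\ge0$.
\qed

\pf{Theorem \ref{th:life}}
By (\ref{en}), if $e_*$ is large then $\|h(t)\|$ is as large as we wish for all $t<T$.

\textbf{Upper bound.} Eliminating $H$ in Lemma \ref{lem:near}, we find
$$D(u)\ge c\,\eps^{-(17-4n)/6}|E(u)|^{(n+7)/3}.$$
The function $y$ of (\ref{y}) therefore satisfies $y'\ge c\,\eps^{-(17-4n)/6}y^{(n+7)/3}$. Integrating gives (\ref{up}).

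\textbf{Lower bound.} Let $H=\|h_0\|$, and let $A\ge2$ be a constant to be fixed. Let $t_2$ be the first time at which $\|h\|=AH$. If there is no such time, then $T=\infty$. We apply Lemma \ref{lem:film} with $t_1=0$, so that
$$B\le1+A^{9/2}H^{n+4}t_2 .$$

Suppose that $c_0\gamma\ge2\eps$. Set $\lambda=\max(\gamma H,\min h(t_2))$, so that $0<\lambda\le H$. Whichever term realizes this maximum, $|\{h(t_2)\ge\lambda\}|\ge c_0/H$. Therefore
$$m=\int(h(t_2)-\lambda)_+\le M-\frac{c_0\lambda}H\le M_c-\frac{c_0\lambda}{2H}.$$
Lemma \ref{lem:nagy}, applied on a full period, gives
$$0>E(h(t_2))\ge c\,\lambda\,(A-1)^3H^2-C\lambda A^2H^2,$$
where $c$ and $C$ do not depend on $A$. We fix $A$ so large that this is impossible.

Hence $\gamma<2\eps/c_0$, that is $B\ge c\,\eps^{3/2-n}$. For $\eps$ below a fixed constant, this gives $t_2\ge c\,\eps^{3/2-n}H^{-(n+4)}$. For the remaining values of $\eps$, (\ref{low}) follows from (\ref{basic}).
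\qed

\section{Appendix: a local entropy inequality}

\begin{lem}\label{lem:ent}\textbf{(Local entropy, case $n\ge3/2$)}\\
Let $h$ be a smooth positive solution of (\ref{reg}), and let $G$ satisfy
$$G'(s)=-\frac{s^{1/2-n}}{n-1/2}-\frac27\,\delta\,s^{-7/2}.$$
Let $0\le\zeta\le1$ be smooth, with $|\zeta'|\le C/r$ and $|\zeta''|\le C/r^2$. At any time when $\|h\|\le2K$, where $K\ge K_*$ and $r\ge c/K$, we have
$$\frac d{dt}\int\zeta^4G(h)\le CK^{9/2},$$
with $C$ independent of $\delta$.
\end{lem}

\pf{Lemma \ref{lem:ent}}
We have $f_\delta G''=s^{-1/2}$ and $f_\delta G'=-s^{1/2}\vartheta(s)$, where
$$\vartheta(s)=\frac{(n-\frac12)^{-1}+\frac27\,\delta s^{n-4}}{1+\delta s^{n-4}} .$$
Both $\vartheta$ and $s\vartheta'$ are bounded independently of $\delta$. With $\chi=\zeta^4$,
$$\frac d{dt}\int\chi G(h)=\int\big(\chi h^{-1/2}h_x-\chi_x\vartheta(h)h^{1/2}\big)\big(h_{xxx}+h^2h_x\big).$$
By (\ref{enreg}), $\int h_x^2\le CK^3$. The terms containing $h^2h_x$ are therefore bounded by
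$$CK^{3/2}\int h_x^2+Cr^{-1}K^2\Big(\int h\int h_x^2\Big)^{1/2}\le CK^{9/2}.$$

For the other terms, set $g=\sqrt h$, so that $h\,h_{xxx}=(2g^3g_{xx})_x$. Integrating by parts,
\begin{align*}
\int\chi h^{-1/2}h_xh_{xxx}&=-4\int\chi gg_{xx}^2-4\int\chi_xgg_xg_{xx}+8\int\chi g_x^2g_{xx},\\
8\int\chi g_x^2g_{xx}&=-\frac83\int\chi_xg_x^3=\frac83\int\chi_{xx}gg_x^2+\frac{16}3\int\chi_xgg_xg_{xx},\\
-\int\chi_x\vartheta h^{1/2}h_{xxx}&=2\int\chi_{xx}\vartheta g^2g_{xx}+2\int\chi_x\,(2h\vartheta'-\vartheta)\,gg_xg_{xx}.
\end{align*}
Define
$$X=\int\zeta^4gg_{xx}^2,\qquad Y=r^{-2}\int\zeta^2gg_x^2,\qquad Z=r^{-4}\int g^3 .$$
Since $|\chi_x|\le C\zeta^3/r$ and $|\chi_{xx}|\le C\zeta^2/r^2$, the terms containing $h_{xxx}$ add up to at most
$$-4X+C\big(\sqrt{XY}+Y+\sqrt{XZ}\big).$$
One more integration by parts gives
$$Y=-\tfrac12r^{-2}\int g^2(\zeta^2g_x)_x\le C\big(\sqrt{XZ}+\sqrt{YZ}\big),$$
so that $Y\le C(\sqrt{XZ}+Z)$. By Young's inequality, the sum above is at most $CZ$. Finally, $Z\le CK^4K^{1/2}\int h\le CK^{9/2}$.
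\qed

\end{document}
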